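\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand*\mcchain{\mathrel{-\mkern-3mu{\circ}\mkern-3mu-}}
\newcommand{\G}{\mathbb{G}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Capacity Region for a Class of Broadcast Channels\\ Beyond Marton's Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\onecolumn
\pagestyle{plain}
\maketitle

\begin{abstract}
We determine the private-message capacity region of a class of two-receiver broadcast channels, and of their sums, and show that it can be strictly larger than Marton's inner bound. Marton's bound was recently shown to be sub-optimal, but to our knowledge it equals the capacity region in every case where that region was known. For our channels the K\"orner--Marton outer bound is tight. The basic example is a linear channel with five input bits, where superposition coding over two letters meets the outer bound, and every calculation is done by hand. We characterize when the $n$-letter extension of Marton's bound meets the outer bound, and we find a channel whose capacity region is known although no finite $n$ attains it. Over the reals, the example gives a Gaussian fading broadcast channel on which Marton's bound loses degrees of freedom.
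\end{abstract}

\section{Introduction}
In a two-receiver discrete memoryless broadcast channel $T(y,z|x)$, one sender transmits independent messages at rates $R_1$ and $R_2$ to receivers $Y$ and $Z$ \cite{cov72}, \cite[Chapters 5, 8]{gk11}. We consider private messages only, and write $\mathcal C(T)$ for the capacity region. The standard bounds on it are the following.

\begin{theorem}[Marton's inner bound, \cite{mar79}]\label{thm:marton}
Let $\mathcal M(T)$ be the set of non-negative pairs $(R_1,R_2)$ such that
\begin{subequations}
\begin{align}
R_1&\le I(U,W;Y),\label{eq:m1}\\
R_2&\le I(V,W;Z),\label{eq:m2}\\
R_1+R_2&\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W)\label{eq:m3}
\end{align}
\end{subequations}
for some $(U,V,W)\mcchain X\mcchain(Y,Z)$. Then $\mathcal M(T)\subseteq\mathcal C(T)$.
\end{theorem}

\begin{theorem}[K\"orner--Marton outer bound, \cite{mar79,neg07}]\label{thm:km}
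Let $\mathcal O(T)$ be the set of non-negative pairs $(R_1,R_2)$ such that
\begin{align}
R_1\le I(U;Y),\qquad R_1+R_2\le I(U;Y)+I(X;Z|U)\label{eq:km}
\end{align}
for some $U\mcchain X\mcchain(Y,Z)$. Then $\mathcal C(T)\subseteq\mathcal O(T)$.
\end{theorem}

\begin{remark}
We have kept only the two outer-bound constraints that we need. The UV bound \cite{neg07} and the auxiliary receiver bound \cite{gn22} imply both. Hence these bounds are tight whenever $\mathcal O(T)$ is. \hfill$\diamondsuit$
\end{remark}

Capacity theorems for this channel have so far been proved by bringing an outer bound down to $\mathcal M(T)$. El Gamal \cite{g80} did so for products and sums of reversely degraded channels, and Geng, Gohari, Nair and Yu \cite{ggny14} for further products. Gaussian vector channels were treated in \cite{wss06,gn14}. Recently Gohari, Liu and Nair \cite{gln26} introduced \emph{primary} channels, a class built around the agreement of Marton's weighted sum-rates with those of the classical outer bounds. They used auxiliary receivers to prove that Marton's bound is tight for sums of such channels. Their work is our starting point.

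This approach cannot cover all channels. Building on counterexamples to the Markovity conjecture (see also \cite{lh26}), Huang, Liu and Liu \cite{hll26} found a channel for which the two-letter extension of Marton's bound beats the one-letter bound. Their proof is computer-assisted and starts from a gain of order $10^{-6}$ nats under an input constraint. Their explicit unconstrained channel has $3\cdot2^{2{,}000{,}000}$ inputs, and its capacity region is not determined. This leaves open whether the capacity region can be found for any channel on which Marton's bound fails, and whether the existing outer bounds can be tight on such a channel.

We answer both questions affirmatively, with channels for which
\[
\mathcal M(T)\subsetneq\mathcal C(T)=\mathcal O(T).
\]
In Section~\ref{sec:gap} we study a linear channel with $32$ inputs. Its largest value of $\frac{20}{11}R_1+R_2$ is exactly $5$ bits, whereas Marton's bound gives exactly $5-\frac1{55}$. In Section~\ref{sec:main} we obtain the entire capacity region for a class of channels that includes a $64$-input version of this example, and for sums of such channels. We also show that the number of letters needed can be arbitrarily large or infinite, and that the gap grows like $\log P$ on a Gaussian fading channel with power $P$.

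\section{Preliminaries}
Logarithms are to base two, $\overline\alpha=1-\alpha$, and $H_2$ is the binary entropy function. The region $\mathcal M(T)$ is convex, because a time-sharing variable can be included in $W$. It is closed, because the auxiliary alphabets can be bounded \cite{ga12}. Its $n$-letter extension is
\[
\mathcal M_n(T):=\tfrac1n\,\mathcal M(T^{\otimes n})\subseteq\mathcal C(T).
\]

\begin{remark}
Each receiver below observes its own channel state, which is independent of the input and of all auxiliary variables. Entropies of outputs are always conditioned on these states. This convention does not change any mutual information. \hfill$\diamondsuit$
\end{remark}

\subsection{Masked Broadcast Channels}
\begin{definition}\label{def:masked}
Fix a finite set $\mathcal S$ and a finite abelian group $\G$, each with at least two elements, and a number $\rho\in(0,1]$. Let $J$ be a random state with full support on a finite set $\mathcal J$. For $j\in\mathcal J$, let $B_j$ be a function on $\mathcal S$ and let $D_j:\mathcal S\to\G$. The \emph{masked broadcast channel} $T$ has input $X=(S,A)\in\mathcal S\times\G$ and outputs
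\[
Y=\begin{cases}S&\text{with probability }\rho,\\ \mathsf e&\text{with probability }\overline\rho,\end{cases}
\qquad\qquad
Z=\big(J,\;B_J(S),\;A+D_J(S)\big),
\]
where the erasure is independent of $J$. We write $B=B_J(S)$, $\ell=\log|\mathcal S|$ and $g=\log|\G|$.
\end{definition}

Thus $A$ is a private link to $Z$. It is masked by a function of the signal $S$, and the sender does not know which function will act. We next add a switch that diverts $S$ to receiver $Z$.

\begin{definition}\label{def:switched}
The \emph{switched version} $\widehat T$ of $T$ has input $X=(Q,S,A)$ with $Q\in\{1,2\}$. The channel draws $N$ uniformly from $\mathcal S$, independently of everything else, and forms
\[
(S',S'',A')=\begin{cases}(S,\;N,\;A+D_J(S))&\text{if }Q=1,\\ (N,\;S,\;A)&\text{if }Q=2.\end{cases}
\]
The output $Y$ equals $S'$ with probability $\rho$ and is erased otherwise. The other output is $Z=(J,B_J(S'),A',S'')$.
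\end{definition}

When $Q=1$, this is the channel $T$ with irrelevant noise appended to $Z$. When $Q=2$, receiver $Z$ gets $\ell+g$ noiseless bits and $Y$ gets nothing.

\subsection{An Outer Bound for Masked Channels}
Define the quadrilateral
\begin{align}
\mathcal P:=\big\{(R_1,R_2)\ge0:\ R_1\le\rho\ell,\quad R_1/\rho+R_2\le\ell+g\big\}.\label{eq:P}
\end{align}
Its maximal vertices are $(0,\ell+g)$ and $(\rho\ell,g)$.

\begin{lemma}\label{lem:outer}
For both $T$ and $\widehat T$, every $U\mcchain X\mcchain(Y,Z)$ satisfies
\begin{align}
I(U;Y)\le\rho\ell,\qquad I(U;Y)/\rho+I(X;Z|U)\le\ell+g.\label{eq:outer}
\end{align}
Consequently $\mathcal O(T)\subseteq\mathcal P$ and $\mathcal O(\widehat T)\subseteq\mathcal P$.
\end{lemma}
\begin{proof}
It is enough to treat $\widehat T$. We have $I(U;Y)=\rho I(U;S')\le\rho(\ell-H(S'|U))$. Given $(X,J)$, the triple $(S',S'',A')$ has entropy $\ell$. Hence
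\[
I(X;Z|U)\le H(S',S'',A'|U,J)-\ell\le H(S'|U)+g .
\]
This proves \eqref{eq:outer}. For the last claim, apply \eqref{eq:km} to $R_1/\rho+R_2=(\overline\rho/\rho)R_1+(R_1+R_2)$.
\end{proof}

\subsection{Transparent Sets}
For a state sequence $j\in\mathcal J^n$, let $B_j$ and $D_j$ act on $\mathcal S^n$ coordinate by coordinate.

\begin{definition}
A set $\mathcal K\subseteq\mathcal S^n$ is \emph{transparent} if there is a map $\varphi:\mathcal K\to\G^n$ such that, for all $j\in\mathcal J^n$ and $\sigma,\sigma'\in\mathcal K$,
\begin{align}
B_j(\sigma)=B_j(\sigma')\quad\Longrightarrow\quad D_j(\sigma)-\varphi(\sigma)=D_j(\sigma')-\varphi(\sigma').\label{eq:transp}
\end{align}
Let $S^n$ be uniform on $\mathcal S^n$. A finite random variable $W$, jointly distributed with $S^n$, is \emph{$n$-admissible} if the support of $S^n$ given $W=w$ is transparent for every $w$.
\end{definition}

On a transparent set, the sender can pre-cancel $\varphi$, and receiver $Z$ can compute the rest of the mask in every state sequence. Singletons are transparent, and so are subsets and Cartesian products of transparent sets.

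\section{The Gap between Marton's Inner Bound and the Capacity Region}\label{sec:gap}
Fix a group $\G$ and $\beta\in[\frac14,\frac12)$, and put
\[
\eta=1-2\beta,\qquad\rho=1-\beta=\beta+\eta .
\]
The \emph{linear channel} $L=L(\G,\beta)$ has input $(X_0,\dots,X_4)\in\G^5$. Receiver $Y$ observes $S=(X_0,X_1,X_2,X_3)$ with probability $\rho$, and an erasure otherwise. Receiver $Z$ observes $J$ together with
\begin{align}
\begin{cases}
(X_0,\;X_1,\;X_4)&\text{if }J=1\quad(\text{probability }\beta),\\
(X_0,\;X_2,\;X_4)&\text{if }J=2\quad(\text{probability }\beta),\\
(X_0,\;X_1,\;X_2,\;X_3+X_4)&\text{if }J=3\quad(\text{probability }\eta).
\end{cases}\label{eq:L}
\end{align}
This is a masked channel with $A=X_4$, $D_1=D_2=0$, $D_3=X_3$ and $\ell=4g$. We will often use the identity $4\rho=2+2\eta$.

By Lemma~\ref{lem:outer}, every achievable pair satisfies $R_1/\rho+R_2\le5g$. We show that Marton's bound stops at $(5-\eta^2/\rho)g$, while two letters reach $5g$ when $\beta\ge\sqrt6-2$. The numbers in the introduction correspond to $\G=\mathbb Z_2$ and $\beta=9/20$.

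\subsection{The Weighted Sum-Rate of Marton's Inner Bound}
\begin{lemma}\label{lem:one}
The maximum of $R_1/\rho+R_2$ over $\mathcal M(L)$ is $(5-\eta^2/\rho)g$. It is attained at $\big(4\rho g,\,(1-\eta^2/\rho)g\big)$.
\end{lemma}
\begin{proof}
Fix $(U,V,W,X)$. Let $C=(X_0,X_1,X_2)$, and set
\[
\Lambda=H(S|U,W),\qquad\xi=H(X_3|C,W),\qquad\nu=2\beta H(X_4|C,W)+\eta H(X_3+X_4|C,W)\le g .
\]
For receiver $Y$ we have
\begin{align}
I(U,W;Y)\le\rho(4g-\Lambda),\qquad I(U;Y|W)=\rho\big(H(C|W)+\xi-\Lambda\big).\label{eq:Y}
\end{align}

For receiver $Z$, note that $B$ is a function of $C$ in every state. Therefore
\begin{align*}
I(V;Z|W)&\le I(V;C|W)+2\beta I(V;X_4|C,W)+\eta I(V;X_3+X_4|C,W)\\
&= I(V;C|W)+\nu-2\beta H(X_4|V,C,W)-\eta H(X_3+X_4|V,C,W)\\
&\stackrel{(a)}{\le} I(V;C|W)+\nu-\eta H(X_3|V,C,W),
\end{align*}
where $(a)$ holds because $2\beta\ge\eta$ and the pair $(X_4,X_3+X_4)$ determines $X_3$. Also,
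\[
I(U;V|W)+\Lambda\ge I(V;S|W)\ge I(V;C|W)+\eta I(V;X_3|C,W).
\]
Subtracting gives
\begin{align}
I(V;Z|W)-I(U;V|W)\le\nu-\eta\xi+\Lambda.\label{eq:GP}
\end{align}
Next, subadditivity of entropy yields
\begin{align}
H(B|W)=\beta H(X_0,X_1|W)+\beta H(X_0,X_2|W)+\eta H(C|W)\ge\rho H(C|W).\label{eq:HB}
\end{align}
Since $H(Z)\le(3+\eta)g$ and $H(Z|W)\ge H(B|W)+\nu$, we obtain
\begin{align}
I(W;Z)\le(3+\eta)g-\rho H(C|W)-\nu.\label{eq:WZ}
\end{align}

Substitute \eqref{eq:Y}, \eqref{eq:GP} and \eqref{eq:WZ} into the two branches of \eqref{eq:m3}, and use $3+\eta=4\rho+1-\eta$:
\begin{subequations}\label{eq:two}
\begin{align}
I(W;Y)+I(U;Y|W)+I(V;Z|W)-I(U;V|W)&\le(4\rho+1)g-\eta\xi+\beta\Lambda,\label{eq:A}\\
I(W;Z)+I(U;Y|W)+I(V;Z|W)-I(U;V|W)&\le(4\rho+1-\eta)g+\beta\xi+\beta\Lambda.\label{eq:B}
\end{align}
\end{subequations}
Averaging \eqref{eq:A} and \eqref{eq:B} with weights $\beta/\rho$ and $\eta/\rho$ eliminates $\xi$:
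\[
R_1+R_2\le(4\rho+1-\eta^2/\rho)g+\beta\Lambda .
\]
Adding $\beta/\rho$ times the inequality $R_1\le\rho(4g-\Lambda)$ eliminates $\Lambda$, and gives $R_1/\rho+R_2\le(5-\eta^2/\rho)g$.

For attainment, let $X$ be uniform, $U=S$ and $V=X_4$. Let $W$ consist of an independent coin and a second component that the coin selects. This component is $X_0$ with probability $\eta/\rho$, and $S$ with probability $\beta/\rho$. The two cases contribute $\beta g$ and $-\eta g$, respectively, to $I(W;Z)-I(W;Y)$, so this difference is zero. They contribute $(1-\eta)g$ and $g$ to $I(V;Z|W)$, which therefore equals $(1-\eta^2/\rho)g$. Finally $I(U,W;Y)=4\rho g$ and $I(U;V|W)=0$.
\end{proof}

\subsection{A Two-Letter Code That Meets the Outer Bound}\label{sec:two}
\begin{lemma}\label{lem:two}
If $\beta\ge\sqrt6-2$, then $(4\rho g,g)\in\mathcal M_2(L)$.
\end{lemma}
\begin{proof}
In this proof a tilde marks the second letter. Let $X$ and $\tilde X$ be independent and uniform. Take $U=(S,\tilde S)$, $V=(X_4,\tilde X_4)$ and
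\begin{align}
W=\big(X_0,\ \ \tilde X_0,\ \ \tilde X_1-X_3,\ \ \tilde X_2+X_1+X_2+X_3,\ \ \tilde X_3-X_1\big).\label{eq:W}
\end{align}
Write $(a,b,c)=(X_1,X_2,X_3)$ and define $d$ by $a+b+c+d=0$. Given $W$, any three of $a,b,c,d$ are independent and uniform, and they determine the fourth. Moreover $(\tilde X_1,\tilde X_2,\tilde X_3)$ equals $(c,d,a)$ up to a known shift. So, given $W$, receiver $Z$ observes the following.
\[
\begin{array}{l|ccc}
&\text{state }1&\text{state }2&\text{state }3\\\hline
\text{first letter}&a,\ X_4&b,\ X_4&a,\ b,\ c+X_4\\
\text{second letter}&c,\ \tilde X_4&d,\ \tilde X_4&c,\ d,\ a+\tilde X_4
\end{array}
\]
A mask appears only when a letter is in state $3$. In that case $Z$ sees at least three of $a,b,c,d$, and can remove every mask. Hence $W$ is $2$-admissible with $\varphi=0$, and
\[
I(V;Z,\tilde Z|W)=2g,\qquad I(U;V|W)=0,\qquad I(U,W;Y,\tilde Y)=8\rho g .
\]
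Receiver $Y$ learns $(a,b,c)$ unless both letters are erased. Receiver $Z$ learns only two of the four symbols with probability $4\beta^2$, and all of them otherwise. Thus
\begin{align}
H(Y,\tilde Y|W)=(3-3\beta^2)g,\qquad H(B,\tilde B|W)=(3-4\beta^2)g.\label{eq:values}
\end{align}
As $V$ is uniform and independent of $(U,W)$, we have $I(W;Z,\tilde Z)=I(W;B,\tilde B)$. Using $H(B)=(2+\eta)g$ and $H(Y)=(2+2\eta)g$, we find
\[
I(W;Z,\tilde Z)-I(W;Y,\tilde Y)=(\beta^2-2\eta)g .
\]
This is non-negative exactly when $\beta\ge\sqrt6-2$. The right side of \eqref{eq:m3} is then $8\rho g+2g$, and $(8\rho g,2g)\in\mathcal M(L^{\otimes2})$.
\end{proof}

\begin{remark}
The code uses no binning. In addition, the one-letter optimizer in Lemma~\ref{lem:one} satisfies the Markov condition $I(U;V|W,X)=0$. The mechanism is therefore different from the one in \cite{hll26}. \hfill$\diamondsuit$
\end{remark}

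\begin{remark}
Step $(a)$ in Lemma~\ref{lem:one} is the argument used by Khisti, Erez, Lapidoth and Wornell \cite{kelw07} for dirty paper coding against two interference patterns. In Lemma~\ref{lem:two}, each letter resolves the harmful confusions of the other. This is the idea behind Shannon's zero-error code for the pentagon \cite{sha56} and Alon's pairing of a graph with its complement \cite{alon98}. Repeating symbols across channel states to remove interference also underlies blind interference alignment \cite{jaf12}. \hfill$\diamondsuit$
\end{remark}

\section{Main Result}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\widehat T$ be the switched version of a masked broadcast channel $T$, and let $\mathcal P$ be the region \eqref{eq:P}.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\mathcal M_n(\widehat T)=\mathcal P$ if and only if some $n$-admissible $W$ satisfies $I(W;B^n)\ge I(W;Y^n)$. If this holds for some $n$, then
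\[
\mathcal C(\widehat T)=\mathcal O(\widehat T)=\mathcal P .
\]
\item For $L=L(\G,\beta)$ with $\sqrt6-2\le\beta<\frac12$,
\[
\mathcal M(\widehat L)\subsetneq\mathcal M_2(\widehat L)=\mathcal C(\widehat L)=\big\{(R_1,R_2)\ge0:\ R_1\le4\rho g,\ \ R_1/\rho+R_2\le5g\big\}.
\]
At $R_1=4\rho g$, the largest $R_2$ is $g$ in the capacity region and $(1-\eta^2/\rho)g$ in Marton's region.
\item There is a masked channel $T$ with $\mathcal C(\widehat T)=\mathcal O(\widehat T)=\mathcal P$ and $\mathcal M_n(\widehat T)\subsetneq\mathcal P$ for every $n$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. As in \cite{g80,gln26}, the sum $T_a\oplus T_b$ is the channel whose input and output alphabets are the disjoint unions of those of $T_a$ and $T_b$. The capacity result extends to sums.

\begin{corollary}\label{cor:sum}
For $i\in\{a,b\}$, let $\widehat T_i$ be a switched masked channel with parameters $(\rho_i,\ell_i,g_i)$ whose capacity region is its quadrilateral \eqref{eq:P}. Then $\mathcal C(\widehat T_a\oplus\widehat T_b)$ is the set of non-negative pairs satisfying
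\begin{align*}
R_1&\le H_2(q)+q\,r_a+\overline q\,r_b,\\
R_1+R_2&\le H_2(q)+q\Big(\ell_a+g_a-\frac{\overline\rho_a}{\rho_a}r_a\Big)+\overline q\Big(\ell_b+g_b-\frac{\overline\rho_b}{\rho_b}r_b\Big)
\end{align*}
for some $q\in[0,1]$ and $r_i\in[0,\rho_i\ell_i]$. If $T_i=L(\G_i,\beta)$ with a common $\beta\in[\sqrt6-2,\frac12)$, this region is strictly larger than Marton's inner bound.
\end{corollary}

Marton's bound is tight for Gaussian vector channels with fixed matrices \cite{wss06,gn14}. With fading known only to the receivers, it can fail already at first order in $\log P$.

\begin{theorem}\label{thm:gauss}
Take $\beta=9/20$ and a real input $(X_0,\dots,X_4)$ with average power at most $P$. Let receiver $Y$ observe $E\sim\mathrm{Bernoulli}(11/20)$ and $E\cdot(X_0,\dots,X_3)$. Let receiver $Z$ observe $J$ and the vector \eqref{eq:L}. Add independent standard Gaussian noise to every coordinate of both vectors, and call this channel $L_P$. Then, with $g_P=\frac12\log(1+P)$,
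\[
\max_{\mathcal C(L_P)}\Big(\frac{20}{11}R_1+R_2\Big)=5g_P+O(1),\qquad\quad
\sup_{\mathcal M(L_P)}\Big(\frac{20}{11}R_1+R_2\Big)=\Big(5-\frac1{55}\Big)g_P+O(1).
\]
The second supremum is over all input and auxiliary distributions that meet the power constraint, Gaussian or not.
\end{theorem}

Theorem~\ref{thm:gauss} is proved in the Appendix.

\subsection{When the Corner Point Lies in Marton's Region}
\begin{lemma}\label{lem:corner}
The point $(\rho\ell,g)$ belongs to $\mathcal M_n(\widehat T)$ if and only if some $n$-admissible $W$ satisfies $I(W;B^n)\ge I(W;Y^n)$.
\end{lemma}
\begin{proof}
\emph{Sufficiency.} Keep the switch at $Q=1$, and let $\varphi_w$ be the map in \eqref{eq:transp} for the support given $W=w$. Take $U=S^n$, let $V$ be uniform on $\G^n$ and independent of $(W,S^n)$, and send $A^n=V-\varphi_W(S^n)$. By \eqref{eq:transp}, $V$ is a function of $(W,Z^n)$. Therefore
\[
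I(U,W;Y^n)=n\rho\ell,\qquad I(V;Z^n|W)=ng,\qquad I(U;V|W)=0,\qquad I(W;Z^n)=I(W;B^n)\ge I(W;Y^n).
\]
So $(n\rho\ell,ng)$ satisfies \eqref{eq:m1}--\eqref{eq:m3}.

\emph{Necessity.} Suppose $(U,V,W,X^n)$ supports the pair $(n\rho\ell,ng)$. Let $\mathcal E$ be the random set of unerased positions. By \eqref{eq:m1},
\[
n\rho\ell\le I(U,W;Y^n)=\sum_{e\subseteq\{1,\dots,n\}}\mathsf P(\mathcal E=e)\,I(U,W;S'_e)\le n\rho\ell .
\]
The full set has positive probability, so $S'^n$ is uniform and is a function of $(U,W)$. In switch position $2$ the symbol $S'$ is fresh noise, so that position has probability zero. We may thus work with $T$, with $S^n$ uniform and determined by $(U,W)$. Now
\[
I(V;Z^n|W)-I(U;V|W)=I(V;Z^n|U,W)-I(U;V|Z^n,W),\qquad I(V;Z^n|U,W)=I(V;A^n|U,W)\le ng .
\]
Hence \eqref{eq:m3} allows the sum-rate $n\rho\ell+ng$ only if all of the following hold:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
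\item $I(W;Z^n)\ge I(W;Y^n)$;
\item $A^n$ is uniform, independent of $(U,W)$, and a function of $(U,V,W)$;
\item $I(U;V|Z^n,W)=0$.
\end{enumerate}
By (ii), $I(W;Z^n)=I(W;B^n)$. It remains to show that $W$ is admissible, for which we use a connected-component argument of the kind familiar from double Markov chains \cite{ck11}.

Fix $w$. For each $u$ possible given $w$, let $\sigma_u$ be the corresponding value of $S^n$. For $\alpha\in\G^n$, let $P_{u,\alpha}$ be the law of $V$ given $(W,U,A^n)=(w,u,\alpha)$. By (ii) these laws are all defined, and for a fixed $u$ they have disjoint supports. Every state sequence $j$ has positive probability. So (iii) gives, for all $\alpha$,
\begin{align}
B_j(\sigma_u)=B_j(\sigma_{u'})\quad\Longrightarrow\quad P_{u,\alpha}=P_{u',\,\alpha+D_j(\sigma_u)-D_j(\sigma_{u'})}.\label{eq:shift}
\end{align}
Join $u$ and $u'$ whenever the hypothesis of \eqref{eq:shift} holds for some $j$, and choose a root in each connected component. Let $u$ have root $u_0$. Applying \eqref{eq:shift} along a path produces $\varphi(u)\in\G^n$ such that $P_{u,\alpha}=P_{u_0,\alpha+\varphi(u)}$ for all $\alpha$. The laws $P_{u_0,\alpha}$ are distinct for distinct $\alpha$. Substituting into \eqref{eq:shift} therefore shows that
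\[
B_j(\sigma_u)=B_j(\sigma_{u'})\quad\Longrightarrow\quad D_j(\sigma_u)-\varphi(u)=D_j(\sigma_{u'})-\varphi(u').
\]
In particular $\varphi(u)$ depends only on $\sigma_u$, and \eqref{eq:transp} holds on the support of $S^n$ given $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsubsection{Proof of part (a)}
By Lemma~\ref{lem:outer},
\[
\mathcal M_n(\widehat T)\subseteq\mathcal C(\widehat T)\subseteq\mathcal O(\widehat T)\subseteq\mathcal P .
\]
The vertex $(0,\ell+g)$ lies in $\mathcal M_n(\widehat T)$: use switch position $2$ with a uniform input, $V=X^n$, and constant $U$ and $W$. The region $\mathcal M_n(\widehat T)$ is convex and is closed under decreasing either rate. So it equals $\mathcal P$ exactly when it contains $(\rho\ell,g)$, and Lemma~\ref{lem:corner} applies.

\subsubsection{Proof of part (b)}
Lemma~\ref{lem:two} gives $(4\rho g,g)\in\mathcal M_2(\widehat L)$. As in part (a), this implies $\mathcal M_2(\widehat L)=\mathcal C(\widehat L)=\mathcal P$. The first step of the necessity proof in Lemma~\ref{lem:corner} shows that $R_1=4\rho g$ forces $Q=1$. On the line $R_1=4\rho g$, the regions $\mathcal M(\widehat L)$ and $\mathcal M(L)$ therefore agree, and Lemma~\ref{lem:one} gives the largest $R_2$.

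\subsubsection{Proof of part (c)}
Take the state distribution and the maps $B_j,D_j$ of $L(\mathbb Z_4,9/20)$, so that $g=2$ and $\eta=1/10$. Now let $\rho$ vary over $[\rho_0,1]$, where $\rho_0=11/20$. For this channel define
\[
\Theta_k:=\sup\big\{H(Y^k|W)-H(B^k|W):\ W\text{ is $k$-admissible}\big\},\qquad\Theta_0:=0,
\]
which depends on $\rho$. We have $0\le\Theta_k\le4kg$. Products of transparent sets are transparent, so $\Theta_k$ is superadditive. By Fekete's lemma, $\Theta_k/k$ converges to $\Theta_\infty:=\sup_k\Theta_k/k$.

Adjoin one symbol $*$ to $\mathcal S=\mathbb Z_4^4$, with $B_j(*)=*$ and $D_j(*)=0$. Call the resulting masked channel $T_\rho$, and set
\[
F_n(\rho):=\frac1n\sup\big\{I(W;B^n)-I(W;Y^n):\ W\text{ is $n$-admissible for }T_\rho\big\}.
\]
By part (a), $\mathcal M_n(\widehat T_\rho)=\mathcal P$ if $F_n(\rho)>0$, and $\mathcal M_n(\widehat T_\rho)\ne\mathcal P$ if $F_n(\rho)<0$. The derivative of $I(W;Y^n)$ with respect to $\rho$ lies in $[0,n\ell]$. Hence every $F_n$, and also $F:=\sup_nF_n$, is non-increasing and Lipschitz.

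Let $\Gamma$ be the set of positions where $S_i\ne*$. Its size $K$ is binomial with parameters $n$ and $\pi=256/257$. We claim that
\begin{align}
F_n(\rho)=\frac{\mathsf E\,\Theta_K}{n}-\tau,\qquad\text{where}\quad
\tau:=H(Y)-H(B)=\pi(4\rho-2-\eta)g-\overline\rho H_2(\pi).\label{eq:Fn}
\end{align}
Indeed, $I(W;B^n)-I(W;Y^n)=H(Y^n|W)-H(B^n|W)-n\tau$. If $W$ is admissible, so is $(W,\Gamma)$. Since $B^n$ determines $\Gamma$, this replacement lowers $H(B^n|W)$ by exactly $H(\Gamma|W)$, and it lowers $H(Y^n|W)$ by at most that amount. So we may assume that $W$ contains $\Gamma$. Given $\Gamma$, the remaining problem is the one that defines $\Theta_K$, and \eqref{eq:Fn} follows. Using $\Theta_k\le k\Theta_\infty$ and the law of large numbers, we also get $F=\pi\Theta_\infty-\tau$.

We evaluate these quantities at $\rho_0$. There $\tau=\pi\eta g-\beta H_2(\pi)$. Since $\pi\eta g>0.19$ and $H_2(\pi)<0.04$, we have $0<\tau<\pi\eta g$.
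\begin{itemize}
\item On a transparent subset of $\mathbb Z_4^4$, condition \eqref{eq:transp} for states $1$ and $3$ shows that $X_3$ is a function of $C=(X_0,X_1,X_2)$. So $H(Y|W)=\rho_0H(C|W)\le H(B|W)$ by \eqref{eq:HB}. Thus $\Theta_1=0$ and $F_1(\rho_0)<0$.
\item By \eqref{eq:values}, $\Theta_2\ge\beta^2g\ge2\eta g$. Thus $F(\rho_0)\ge\pi\eta g-\tau>0$.
\end{itemize}
Data processing gives $F(1)\le0$. Let $\rho^*$ be the smallest zero of $F$ in $(\rho_0,1]$.

For $\rho_0\le\rho<\rho^*$, some $F_n(\rho)$ is positive, so $(\rho\ell,g)$ is achievable on $\widehat T_\rho$. It is then achievable on $\widehat T_{\rho^*}$, because receiver $Y$ can erase further symbols itself. Letting $\rho\uparrow\rho^*$ gives $(\rho^*\ell,g)\in\mathcal C(\widehat T_{\rho^*})$, and hence $\mathcal C(\widehat T_{\rho^*})=\mathcal O(\widehat T_{\rho^*})=\mathcal P$.

Finally, suppose that $F_n(\rho^*)\ge0=F(\rho^*)$ for some $n$. Then \eqref{eq:Fn} gives $\mathsf E[K\Theta_\infty-\Theta_K]\le0$ at $\rho^*$. The quantity in brackets is non-negative and $\mathsf P(K=1)>0$, so $\Theta_1=\Theta_\infty$. This means $F_1(\rho^*)=0$, which contradicts $F_1(\rho^*)\le F_1(\rho_0)<0$. So $F_n(\rho^*)<0$ for every $n$, and $T=T_{\rho^*}$ is the required channel. \hfill$\square$

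\begin{remark}
We do not know $\rho^*$ in closed form. For each $\rho\in[\rho_0,\rho^*)$, some finite extension of Marton's bound is the capacity region of $\widehat T_\rho$. By continuity of the $F_n$, the least such blocklength tends to infinity as $\rho\uparrow\rho^*$. \hfill$\diamondsuit$
\end{remark}

\subsection{Proof of Corollary~\ref{cor:sum}}
Let $\Omega\in\{a,b\}$ be the component in use, and let $q=\mathsf P(\Omega=a)$. Both receivers observe $\Omega$.

\emph{Converse.} For any $U$,
\[
I(U;Y)\le H_2(q)+I(U;Y|\Omega),\qquad I(U;Y)+I(X;Z|U)=H_2(q)+I(U;Y|\Omega)+I(X;Z|U,\Omega).
\]
Put $r_i=I(U;Y|\Omega=i)$ and apply \eqref{eq:outer} in each component. Theorem~\ref{thm:km} then gives the stated region.

\emph{Achievability.} We may assume that $R_1\ge qr_a+\overline qr_b$. Otherwise, decrease $r_a$ and $r_b$ until equality holds, which only relaxes the second constraint. Use the components in proportions $q$ and $\overline q$, with codes of rates $(r_i,\ \ell_i+g_i-r_i/\rho_i)$. The order in which the components are used carries a further $H_2(q)$ bits per letter to both receivers. Give $R_1-qr_a-\overline qr_b$ of these bits to the first message and the rest to the second.

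\emph{The gap.} Let $T_i=L(\G_i,\beta)$, and let $q$ be the unique maximizer of $H_2(q)+4\rho(qg_a+\overline qg_b)$. The maximum is the capacity $C_1$ of receiver $Y$. With $g_*=qg_a+\overline qg_b$, the pair $(C_1,g_*)$ is achievable.

Now take a pair in Marton's region with $R_1=C_1$. Then $I(U,W;Y)=C_1$. This forces the value of $q$, forces $Q=1$, and makes $(\Omega,S)$ a function of $(U,W)$. As observed more generally in \cite{gln26}, we may include $\Omega$ in $W$. In the present case, doing so raises $I(W;Y)$ and $I(W;Z)$ by $H(\Omega|W)$ and lowers $I(U;Y|W)$ by the same amount. It also lowers both $I(V;Z|W)$ and $I(U;V|W)$ by $I(V;\Omega|W)$. So both branches of \eqref{eq:m3} are unchanged, and each equals $H_2(q)$ plus the average of the corresponding branch over the two components. Apply \eqref{eq:two} with $\Lambda=0$ in each component, and average the branches with weights $\beta/\rho$ and $\eta/\rho$. This yields $R_2\le(1-\eta^2/\rho)g_*<g_*$. \hfill$\square$

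\section{Conclusion}
We found the private-message capacity region for a class of broadcast channels, and for their sums, in cases where it is strictly larger than Marton's inner bound. For these channels the classical outer bound is exact, and the entire gap lies on the achievability side. Marton's bound fails for a linear channel with five input bits, and it fails in degrees of freedom for a Gaussian fading channel. We have not determined the region with a common message, or the whole region of the unswitched channel $L$. Whether Marton's bound is tight for binary inputs also remains open.

\begin{thebibliography}{99}
\bibitem{cov72} T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, 1972.
\bibitem{gk11} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{mar79} K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.
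\bibitem{neg07} C.~Nair and A.~El~Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, 2007.
\bibitem{gn22} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.
\bibitem{g80} A.~El~Gamal, ``Capacity of the product and sum of two unmatched broadcast channels,'' \emph{Probl. Peredachi Inf.}, vol.~16, no.~1, 1980.
\bibitem{ggny14} Y.~Geng, A.~Gohari, C.~Nair, and Y.~Yu, ``On Marton's inner bound and its optimality for classes of product broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.
\bibitem{wss06} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.
\bibitem{gn14} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.
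\bibitem{gln26} A.~Gohari, Y.~Liu, and C.~Nair, ``The capacity region for classes of sum-broadcast channels,'' arXiv:2606.12839, 2026.
\bibitem{lh26} Yanxiao Liu and M.~Huang, ``Counterexamples to the Markovity conjecture for the two-receiver broadcast channel,'' arXiv:2608.13170, 2026.
\bibitem{hll26} M.~Huang, Yanxiao Liu, and Yi Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{ga12} A.~Gohari and V.~Anantharam, ``Evaluation of Marton's inner bound for the general broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.
\bibitem{kelw07} A.~Khisti, U.~Erez, A.~Lapidoth, and G.~W. Wornell, ``Carbon copying onto dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~5, 2007.
\bibitem{sha56} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.
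\bibitem{alon98} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, no.~3, 1998.
\bibitem{jaf12} S.~A. Jafar, ``Blind interference alignment,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, 2012.
\bibitem{ck11} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.
\end{thebibliography}

\appendices
\section{Proof of Theorem~\ref{thm:gauss}}
Theorems~\ref{thm:marton} and~\ref{thm:km} hold for $L_P$ with the added constraint $\mathsf E\|X\|^2\le P$. For achievability this follows from the usual quantization argument \cite[Chapter 3]{gk11}. Here $1/\rho=20/11$ and $\eta^2/\rho=1/55$. Every $O(1)$ below is bounded by an absolute constant.

\subsection{Upper Bounds}
Let $X^\circ=\lfloor X\rfloor\in\mathbb Z^5$. Let $Y^\circ$ and $Z^\circ$ be the outputs of the noiseless channel $L$ over the group $\mathbb Z$, with input $X^\circ$ and the same states. In each state, the vector $Y-Y^\circ$ has bounded second moment. Entropies of integer vectors and differential entropies of real vectors are bounded above in terms of second moments. Writing $N_Y$ for the noise, we therefore have
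\[
H(Y^\circ|Y)\le H\big(Y^\circ-\lfloor Y\rfloor\big)=O(1),\qquad I(X;Y|Y^\circ)\le h(Y-Y^\circ)-h(N_Y)=O(1).
\]
Consequently, whenever $(U_1,U_2)\mcchain X\mcchain Y$,
\[
-H(Y^\circ|Y)\le I(U_1;Y|U_2)-I(U_1;Y^\circ|U_2)\le I(X;Y|Y^\circ).
\]
The same holds for $Z$. So we may replace $(Y,Z)$ by $(Y^\circ,Z^\circ)$ in \eqref{eq:m1}--\eqref{eq:m3} and \eqref{eq:km} at a cost of $O(1)$.

Each of $X^\circ_0,\dots,X^\circ_4$ and $X^\circ_3+X^\circ_4$ has entropy at most $g:=g_P+O(1)$. The upper bound in Lemma~\ref{lem:one} uses the finiteness of $\G$ only through these six entropy bounds. Hence it gives $R_1/\rho+R_2\le(5-\eta^2/\rho)g_P+O(1)$ on $\mathcal M(L_P)$. Similarly,
\[
I(U;Y^\circ)/\rho+I(X;Z^\circ|U)\le I(U;S^\circ)+H(S^\circ|U)+H(X_4^\circ)\le5g,
\]
where $S^\circ=(X^\circ_0,\dots,X^\circ_3)$. This gives $R_1/\rho+R_2\le5g_P+O(1)$ on $\mathcal C(L_P)$.

\subsection{Lower Bounds}
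Let all input coordinates be independent $\mathcal N(0,P/5)$ variables. Use the same choices of $(U,V,W)$ as in Lemmas~\ref{lem:one} and~\ref{lem:two}. Given the states and the time-sharing coin, each auxiliary variable is a fixed linear function of the input. For fixed matrices $M_1,M_2,H$, an input vector $X$ of this kind, and standard Gaussian noise $N$,
\[
I(M_1X;\,HX+N\,|\,M_2X)=\big(\dim H(\ker M_2)-\dim H(\ker M_1\cap\ker M_2)\big)\,g_P+O(1).
\]
The computations in the two lemmas count exactly these dimensions, and they are valid over $\mathbb R$. In addition, $I(U;V|W)=0$ exactly. So each mutual information takes its earlier value with $g_P$ in place of $g$, up to $O(1)$. It follows that $\mathcal M(L_P)$ contains a point within $O(1)$ of $\big(4\rho g_P,(1-\eta^2/\rho)g_P\big)$, and that $\mathcal M_2(L_P)\subseteq\mathcal C(L_P)$ contains a point within $O(1)$ of $(4\rho g_P,g_P)$. These points match the upper bounds. \hfill$\square$

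\end{document}
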